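\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}^{1,2}}
\newcommand{\I}{\mathcal{I}^X(0,t)}
\newcommand{\Kg}{\mathcal{K}_g}
\newcommand{\ind}{\mathbb{I}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title{On random factors in stochastic integrals for volatility modulated L\'evy--driven Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a Malliavin differentiable random variable can be taken out of the anticipative integral of Barndorff-Nielsen, Benth, Pedersen and Veraart. A single duality argument covers Brownian and pure-jump noise, and no integration by parts formula for Skorohod integrals is needed. The factor may be unbounded. If it is not differentiable, the rule still holds outside the event on which the transformed integrand vanishes. Two examples show that this event has to be excluded, and that an additional term in the original pure-jump formula has to be deleted.
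\end{abstract}
{\bf Keywords:} Volterra process, stochastic volatility, anticipative integral, Malliavin derivative, duality

\section{Introduction}
\subsection{Motivation}
This paper concerns integration with respect to a volatility modulated L\'evy--driven Volterra ($\mathcal{VMLV}$) process
\begin{equation}\label{X}
X(t)=\int_0^t g(t,s)\sigma(s)\,dL(s),
\end{equation}
built from a deterministic kernel $g$, a predictable volatility $\sigma$ and a L\'evy process $L$. Such a process need not be a semimartingale. Building on \citet{AMN}, \citet{BBPV} defined $\int_0^tY\,dX$ as a Skorohod integral plus a trace of the Malliavin derivative. Their construction was carried over to white noise analysis by \citet{BBS}, to Hilbert spaces by \citet{BS}, and to jump processes without second moments by \citet{DV}.

The central result about this integral, \citet[Proposition 6]{BBPV}, concerns the rule
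\begin{equation}\label{rule}
\int_0^t ZY(s)\,dX(s)=Z\int_0^tY(s)\,dX(s)
\end{equation}
for a bounded random variable $Z$. This rule separates the integral from one of Skorohod type, and it makes the integral of an anticipative step process a Riemann sum. The original proof treats the two kinds of noise separately. It expands the derivative of a product, splits the resulting Skorohod integral in the jump case, applies the Wiener or the Poisson integration by parts formula, and cancels terms.

Our proof rests on one observation. When the integral of $Y$ is tested against a random variable $F$, the outcome depends only on the product $FY$. Since $F(ZY)=(FZ)Y$, the two sides of \eqref{rule} give the same outcome. The tools are the product rule and the definition of the Skorohod integral. We never split a Skorohod integral or compute with the derivative of $Z$.

The original statement needs two amendments. First, it should require $Z$ to be Malliavin differentiable. The original proof uses this, and without it the Brownian statement is false (Example~\ref{exB}). Second, its pure-jump version contains an additional term which should not be there (Example~\ref{exJ}). We prove the amended statement for the whole original class of kernels, volatilities and integrands, and without boundedness of $Z$. These comments and all statement numbers refer to the arXiv version of \citet{BBPV}. We have not compared it with the journal version, and claim no priority for the corrected jump formula.

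Our argument has several precedents. Testing against smooth variables is how the integration by parts formula itself is proved, see \citet[Proposition 1.3.3]{N} or \citet[Section 2.3]{BS}, and \citet{BM} define an integral by testing against exponentials. The saving here comes from testing the Skorohod term and the trace together. Closest to Lemma~\ref{key} below are the expectation formulae for forward integrals, see \citet[Chapters 8 and 15]{DOP}. For the forward integrals of \citet{RV} and \citet{DMOP}, the analogue of \eqref{rule} is immediate from the definition. However, identifying them with a Skorohod integral plus a trace takes an approximation argument and regularity which we do not assume.

The paper is arranged as follows. After stating the assumptions, we collect the required facts from Malliavin calculus in Section~\ref{SecM} and recall the integral in Section~\ref{SecI}. Section~\ref{SecP} contains the theorem and its proof, the two examples, and applications to step processes and to the Ornstein--Uhlenbeck equation. Section~\ref{SecC} concludes.

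\subsection{Preliminaries}
We work on a complete probability space $(\Omega,\mathcal F,P)$ under one of two assumptions. A parameter $\kappa$ allows us to write each formula only once.
\begin{description}
\item[Assumption A] $L=B$ is a standard Brownian motion indexed by $\mathcal T=[0,\infty)$. We put $\kappa=0$ and let $\ell$ be the unit mass at $z=1$.
\item[Assumption B] $L$ is a centred, square integrable, pure-jump L\'evy process indexed by $\mathcal T=[0,T]$, with jump measure $N$ and L\'evy measure $\ell$. We put $\kappa=1$.
\end{description}
In both cases $\int z^2\,\ell(dz)<\infty$. We set $\mu(ds,dz)=ds\,\ell(dz)$ and write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$. Up to null sets, $\mathcal F$ and the filtration are generated by $L$. All processes are jointly measurable.

The volatility is predictable, with $\E\int_0^tg(t,s)^2\sigma(s)^2\,ds<\infty$ for $t\in\mathcal T$. The kernel $g(u,s)$ is measurable and defined for $u>s$. On compact intervals to the right of $s$, the function $g(\cdot,s)$ has bounded variation, with Lebesgue--Stieltjes measure $g((a,b],s)=g(b,s)-g(a,s)$. A singularity at $u=s$ is allowed.

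\section{Background on Malliavin calculus}\label{SecM}
Let $D:\D\to L^2(P\otimes\mu)$ be the Malliavin derivative. The Skorohod integral $\delta$ is by definition its adjoint. Thus $\Dom\delta\subset L^2(P\otimes\mu)$, $\delta$ takes values in $L^2(P)$, and
\begin{equation}\label{dual}
\E[F\delta(u)]=\E\langle u,DF\rangle,\qquad F\in\D,\quad u\in\Dom\delta .
\end{equation}
The derivative extends to an algebra $\mathbb A\supset\D$ of random variables, on which
\begin{equation}\label{prod}
D(FG)=F\,DG+(G+\kappa DG)\,DF.
\end{equation}

\subsection{The Wiener case}
Here $D_{s,1}=D_s$, and $\mathbb A=\D_{\rm loc}$ consists of the variables which agree with elements of $\D$ on a sequence of events increasing to $\Omega$. Formula \eqref{prod} is the usual Leibniz rule. It follows by truncation from the chain rule and the locality of $D$, see \citet[Propositions 1.2.3 and 1.3.16]{N}.

\subsection{The pure-jump case}
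Here $\mathbb A$ consists of all random variables, and $D_{s,z}F$ is the change in $F$ caused by adding the point $(s,z)$ to $N$. A variable $F\in L^2(P)$ lies in $\D$ if and only if this difference lies in $L^2(P\otimes\mu)$, and the difference is then its Malliavin derivative, see \citet[Section 5]{Last}. Formula \eqref{prod} is the expansion of $(F+DF)(G+DG)-FG$.

\subsection{Test variables}
Let $\mathcal E$ consist of the variables $\cos(\int f\,dL)$ and $\sin(\int f\,dL)$, where $f$ is a deterministic step function with bounded support. Then $1\in\mathcal E$, and two standard facts hold.
\begin{enumerate}
\item[(E1)] If $F\in\mathcal E$ and $G\in\D$, then $FG\in\D$.
\item[(E2)] If $W\in L^1(P)$ and $\E[FW]=0$ for all $F\in\mathcal E$, then $W=0$ a.s.
\end{enumerate}
For (E1), we have $|F+\kappa DF|\le1$ and $|D_{s,z}F|\le|zf(s)|$, so \eqref{prod} gives $|D(FG)|\le|DG|+|zf||G|$. In the jump case this verifies the criterion above. In the Wiener case it shows that multiplication by $F$ is continuous in the norm of $\D$ on the dense subspace of smooth variables. For (E2), uniqueness of Fourier transforms gives $\E[W\mid L(t_1),\dots,L(t_n)]=0$ for all $t_1,\dots,t_n$, and $L$ generates $\mathcal F$.

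\section{Stochastic integration}\label{SecI}
\subsection{The integral}
Fix $t\in\mathcal T$. An integrand $Y$ enters the integral through the operator of \citet{AMN},
\begin{equation}\label{K}
\Kg(Y)(t,s)=Y(s)g(t,s)+\int_{(s,t]}\bigl(Y(u)-Y(s)\bigr)\,g(du,s),\qquad s<t.
\end{equation}
This operator acts path by path, so $\Kg(ZY)=Z\Kg(Y)$ for every random variable $Z$.

For a process $K$ with values in $\mathbb A$, we write $\nabla K(s,z)$ for the diagonal value $D_{s,z}\{K(s)\}$. As $D_{r,z}K(s)$ is determined only for almost all $(r,z)$, this requires a convention, which \citet{BBPV} leave implicit. We allow any linear convention which gives zero for deterministic processes and preserves the product rule: if $\nabla K$ exists and $F\in\D$, then $\nabla(FK)$ exists and
\begin{equation}\label{diag}
\nabla(FK)=F\,\nabla K+(K+\kappa\nabla K)\,DF,\qquad P\otimes\mu\text{-a.e.}
\end{equation}
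Such conventions are given in Subsection~\ref{SecR}. Put
\[
u_K(s,z)=z\sigma(s)\bigl(K(s)+\kappa\nabla K(s,z)\bigr)\ind_{\{s<t\}},\qquad
\Tr(K)=\int_0^t\!\int_\R z\sigma(s)\nabla K(s,z)\,\ell(dz)\,ds .
\]
In this notation, Definitions 2 and 3 of \citet{BBPV} take the same form.

\begin{defi}\label{def}
A process $Y$ belongs to $\I$ if $K=\Kg(Y)(t,\cdot)$ has the following properties.
\begin{enumerate}
\item For almost every $s<t$, the integral in \eqref{K} exists a.s.\ and $K(s)\in\D$.
\item $\nabla K$ exists, and the integral $\Tr(K)$ converges absolutely a.s.
\item $u_K\in\Dom\delta$.
\end{enumerate}
In that case
\[
\int_0^tY(s)\,dX(s)=\delta(u_K)+\Tr(K).
\]
\end{defi}
No moment of $\Tr(K)$ is assumed to exist, and $\sigma$ need not be Malliavin differentiable.

\subsection{Remarks on the diagonal}\label{SecR}
A concrete convention is to let $\nabla K(s,z)$ be the approximate limit, as $r\downarrow s$, of a jointly measurable version of $D_{r,z}K(s)$. This means the limit along a set of right density one at $s$. By Fubini's theorem it does not depend on the version. A measurable function is approximately continuous almost everywhere, and this applies to $r\mapsto D_{r,z}F$. Hence \eqref{diag} follows from \eqref{prod} with $G=K(s)$ on letting $r\downarrow s$. The limit from the left, or the mean of the two limits, works equally well.

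One may instead choose $\nabla K$ and $\nabla(ZK)$ by hand, subject only to \eqref{diag} with $F=Z$, which is the instance needed in the original argument. Then \eqref{diag} defines the diagonal values of the other multiples of $K$. It gives the same value for $F(ZK)$ and $(FZ)K$, because \eqref{prod} and \eqref{diag} express the associative multiplication of numbers $a+b\varepsilon$ with $\varepsilon^2=\kappa\varepsilon$. The proof of Theorem~\ref{main}(1) therefore covers this reading too.

\section{Properties and applications}\label{SecP}
\subsection{The fundamental property}
If all terms were integrable, the following lemma would say that $\E[F\int_0^tY\,dX]=\E\Tr(FK)$. Taking the difference first removes the need for any moment condition.

\begin{lem}\label{key}
Let $Y\in\I$, $K=\Kg(Y)(t,\cdot)$ and $F\in\D$. Then $\Tr(FK)$ converges absolutely a.s., and
\[
F\int_0^tY(s)\,dX(s)-\Tr(FK)
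\]
is integrable with mean zero.
\end{lem}
\begin{proof}
Multiply \eqref{diag} by $z\sigma(s)$ and integrate. Since $u_K$ and $DF$ belong to $L^2(P\otimes\mu)$, we obtain $\Tr(FK)=F\Tr(K)+\langle u_K,DF\rangle$, with absolute convergence a.s. The displayed variable is therefore $F\delta(u_K)-\langle u_K,DF\rangle$, and \eqref{dual} applies.
\end{proof}

\begin{theorem}\label{main}
Let Assumption A or B hold. Let $Z$ be a random variable, and suppose that $Y$ and $ZY$ belong to $\I$.
\begin{enumerate}
\item[(1)] If $Z\in\D$, then
\[
\int_0^tZY(s)\,dX(s)=Z\int_0^tY(s)\,dX(s)\quad\text{a.s.}
\]
\item[(2)] For arbitrary $Z$, this identity holds a.s.\ on the event $\{\int_0^t|\Kg(Y)(t,s)|\,ds>0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $K=\Kg(Y)(t,\cdot)$ and $\Delta=\int_0^tZY\,dX-Z\int_0^tY\,dX$.

Proof of (1). Let $F\in\mathcal E$. By (E1), Lemma~\ref{key} applies to the pairs $(ZY,F)$ and $(Y,FZ)$. Hence both
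\[
F\int_0^tZY\,dX-\Tr(FZK)\qquad\text{and}\qquad FZ\int_0^tY\,dX-\Tr(FZK)
\]
are integrable with mean zero, and so is their difference $F\Delta$. The choice $F=1$ shows that $\Delta\in L^1(P)$, and (E2) gives $\Delta=0$.

Proof of (2). For almost every $s$, both $K(s)$ and $ZK(s)$ lie in $\D$ by Definition~\ref{def}. The same argument with $FK(s)$ in place of $F$ therefore gives $K(s)\Delta=0$ a.s. By Tonelli's theorem, $\int_0^t|K(s)\Delta|\,ds=0$ a.s.
\end{proof}

\subsection{Two examples}
The proof is now complete. The examples serve only to justify the two amendments mentioned in the Introduction. In both we take $t=1$ and $g=\sigma=1$, so that $X=L$ and $K=Y$.

\begin{ex}\label{exJ}
In \citet[Proposition 6(2)]{BBPV}, the quantity
\begin{equation}\label{extra}
\delta(v)+\int v\,d\mu,\qquad v=z\sigma\,\nabla K\,DZ\,\ind_{\{s<t\}},
\end{equation}
is subtracted from the right-hand side of \eqref{rule}. It arises from using the Brownian product rule for the jump derivative. Let $L$ be a compensated standard Poisson process on $[0,1]$, let $Z$ be the indicator that it has no jump, and let $Y(s)=Z$. Then $DZ=\nabla K=-Z$ and $u_K=0$. Hence $ZY=Y$ is integrable, and both sides of \eqref{rule} equal $-Z$. But $v=Z$, so \eqref{extra} has mean $e^{-1}$ and does not vanish.
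\end{ex}

\begin{ex}\label{exB}
Let $L=B$, and use any of the approximate limits of Subsection~\ref{SecR}. We construct $Y\in\mathcal I^X(0,1)$ and an event $A$ with $P(A)>0$ on which $Y\equiv0$ and $\int_0^1Y\,dX=1$. For the bounded variable $Z=\ind_A$, the left-hand side of \eqref{rule} is then $0$ and the right-hand side is $\ind_A$.

For $n\ge1$, put $J_n=(2^{-n},2^{1-n})$, $e_n=2^{n/2}\ind_{J_n}$ and $\xi_n=\int e_n\,dB$. Choose a smooth function $b_n$ of period one which vanishes near the integers and satisfies $b_n'=1$ on $[0,1]$ outside a set of measure at most $4^{-n}$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For positive integers $m_n$ to be chosen, set
\[
a_n(x)=\frac{b_n(m_n\Phi(x))}{m_n\varphi(x)},\qquad q_n=b_n'(m_n\Phi(\xi_n)),\qquad q_0=1 .
\]
The function $a_n$ is smooth with compact support. For $n\ge1$, differentiation and the uniform distribution of $\Phi(\xi_n)$ give
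\[
a_n'(\xi_n)-\xi_na_n(\xi_n)=q_n,\qquad \E q_n=0,\qquad P(q_n\ne1)\le4^{-n}.
\]
Put $c_n=\sup|b_n'|$ and $c_0=1$, so that $|q_n|\le c_n$. As $m_n\to\infty$, the function $a_n$ tends to zero pointwise and is dominated by the bounded function $c_n\min(\Phi,1-\Phi)/\varphi$. We can therefore fix $m_n$ such that $(c_{n-1}+c_{n+1})\|a_n(\xi_n)\|_2\le2^{-n}$. Then
\[
Y=\sum_{n\ge1}(q_{n+1}-q_{n-1})\,a_n(\xi_n)\,e_n
\]
converges in $L^2(P\otimes ds)$, and $Y(s)\in\D$ for every $s$.

Extend $(e_n)$ to an orthonormal basis of $L^2(\mathcal T)$, and let $F$ be a polynomial in finitely many of the corresponding Gaussian coordinates. One-dimensional integration by parts in each $\xi_n$ gives
\[
\E\langle Y,DF\rangle=\sum_{n\ge1}\E\bigl[F(q_{n-1}q_n-q_nq_{n+1})\bigr]=\E[Fq_1],
\]
because $\E[Fq_nq_{n+1}]=0$ once $F$ does not involve $\xi_{n+1}$. Such polynomials are dense in $\D$, so $Y\in\Dom\delta$ and $\delta(Y)=q_1$.

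The derivative $D_rY(s)$ is constant in $(r,s)$ on $J_n\times J_n$, which gives
\[
\Tr(Y)=\sum_{n\ge1}(q_{n+1}-q_{n-1})\,a_n'(\xi_n).
\]
By the Borel--Cantelli lemma, a.s.\ only finitely many terms are non-zero. Thus $Y\in\mathcal I^X(0,1)$. The event $A=\{q_n=1\text{ for all }n\}$ has probability at least $2/3$. On it we have $Y\equiv0$, $\Tr(Y)=0$ and $\delta(Y)=1$, as required.

The example exploits a failure of locality of $\delta$ on its full domain. For conditions under which locality does hold, see \citet[Proposition 1.3.15]{N} and \citet{GD}.
\end{ex}

\subsection{Applications}
On predictable square integrable fields, $\delta$ is the It\^o integral. Hence, for deterministic $h\in\I$,
\begin{equation}\label{det}
\int_0^th(s)\,dX(s)=\int_0^t\Kg(h)(t,s)\sigma(s)\,dL(s).
\end{equation}

\subsubsection{Simple integrands}
If $Y$ is deterministic, the event in Theorem~\ref{main}(2) is either $\Omega$ or empty. In the second case both sides of \eqref{rule} vanish. So \eqref{rule} holds for every $Z$ with $ZY\in\I$. For $0\le a<b\le t$ and $s\notin\{a,b\}$, formula \eqref{K} gives
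\[
\Kg(\ind_{(a,b]})(t,s)=g(b,s)\ind_{\{s<b\}}-g(a,s)\ind_{\{s<a\}},
\]
so the integral of $\ind_{(a,b]}$ is $X(b)-X(a)$. Now let $0\le t_0<\dots<t_n\le t$, and let $Z_i$ be any random variables with $Z_i\ind_{(t_i,t_{i+1}]}\in\I$. By linearity,
\[
\int_0^t\sum_{i=0}^{n-1}Z_i\ind_{(t_i,t_{i+1}]}(s)\,dX(s)=\sum_{i=0}^{n-1}Z_i\bigl(X(t_{i+1})-X(t_i)\bigr).
\]
Thus the Riemann sum formula of \citet{BBPV} needs no added hypothesis on the $Z_i$.

\subsubsection{The Ornstein--Uhlenbeck equation}
The solution of the Ornstein--Uhlenbeck equation in \citet[Proposition 8]{BBPV} also has a short proof, which does not need the limit condition imposed there on $g$. It reduces to the classical pathwise solution of the Langevin equation, cf.\ \citet{BB}. The hypotheses bound $\sigma$ only pathwise. We therefore use the It\^o integral \eqref{det}, as the original proof does, whenever its integrand is a.s.\ square integrable in $s$, and we do not assert that the integral has a second moment.

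We need the following case of the stochastic Fubini theorem, \citet[Theorem IV.65]{P}. Let $H(v,s)$ be measurable for the product of the Borel and predictable $\sigma$-fields, with $\int_0^t\int_0^tH(v,s)^2\,dv\,ds<\infty$ a.s. Then $\int_0^tH(v,s)\,dL(s)$ has a measurable version which is a.s.\ integrable in $v$, and the integrations in $dv$ and $dL(s)$ commute.

\begin{proposition}
Suppose that $\sigma$ has locally bounded paths and that, for all $s<t$ in $\mathcal T$,
\[
\int_{(s,t]}(u-s)\,|g|(du,s)<\infty,\qquad \int_0^t\!\int_0^vg(v,r)^2\,dr\,dv<\infty .
\]
Then, for $h\in C^1([0,t])$,
\begin{equation}\label{parts}
\int_0^th(s)\,dX(s)=h(t)X(t)-\int_0^th'(v)X(v)\,dv\quad\text{a.s.}
\end{equation}
In particular, for $\alpha\in\R$, the process $V(t)=\int_0^te^{-\alpha(t-s)}\,dX(s)$ has a version satisfying
\[
V(t)=X(t)-\alpha\int_0^tV(s)\,ds .
\]
\end{proposition}
For $\alpha\ne0$, the first condition on $g$ is equivalent to the original requirement that $e^{-\alpha(u-s)}-1$ be integrable with respect to $g(du,s)$, taken on bounded intervals.
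\begin{proof}
Insert $h(u)-h(s)=\int_s^uh'(v)\,dv$ in \eqref{K}. The first condition on $g$ permits the use of Fubini's theorem, and
\begin{align*}
\Kg(h)(t,s)&=h(s)g(t,s)+\int_s^th'(v)\bigl(g(t,s)-g(v,s)\bigr)\,dv\\
&=h(t)g(t,s)-\int_s^th'(v)g(v,s)\,dv .
\end{align*}
By the second condition, the stochastic Fubini theorem applies to $H(v,s)=h'(v)g(v,s)\sigma(s)\ind_{\{s<v\}}$. This proves \eqref{parts}, and the case $h'=1$ shows that $X$ has a version with locally integrable paths. Now put $U(t)=\int_0^te^{-\alpha(t-v)}X(v)\,dv$. By \eqref{parts} we may take $V=X-\alpha U$, which equals $U'$ almost everywhere. Hence $U(t)=\int_0^tV(s)\,ds$, and the equation follows.
\end{proof}

\section{Conclusion and outlook}\label{SecC}
A random factor can be taken out of the $\mathcal{VMLV}$ integral because, under duality, the test variable and the integrand appear only through their product. The proof uses nothing about the kernel except $\Kg(ZY)=Z\Kg(Y)$, and nothing about the noise except \eqref{dual}, \eqref{diag}, (E1) and (E2). It would be of interest to carry the argument over to the Hilbert space integral of \citet{BS} and to the $L^1$ theory of \citet{DV}.

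\end{document}
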